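# Removing the phase shift from trajectory scaling functions at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trajectory scaling function of a critical circle map can be extracted from data by reconstructing the map and retuning its rotation number. This procedure has had no error bound, and has been trusted only down to the resolution of the data. It is shown that after retuning, the error at each level is controlled by the error of the reconstruction near the corresponding scale, with a constant independent of the level. This holds for every real critical exponent $\ell>1$ and every rotation number of bounded type, even if the reconstruction has the wrong exponent. Consequently a return map known within $\varepsilon$ determines all levels of the scaling function within $O(\varepsilon^{\beta/(\ell+\beta)})$, where $\beta$ measures smoothness. This rate is optimal.

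---

An experiment delivers its attractor in unknown coordinates, so it can be compared with theory only through invariants. The spectrum $f(\alpha)$ is the easiest one to measure, but sets with different geometry can share it [1]. Feigenbaum's trajectory scaling function [2] is much finer, since it records how each segment of an orbit contracts from one level to the next.

The price is sensitivity. An orbit with a slightly wrong rotation number eventually visits the circle in the wrong order. Mainieri and Ecke [3] identified this phase shift as the main obstacle to measuring the scaling function. They fitted splines to the return maps of two nearby runs, interpolated between them, and tuned the interpolation to the desired rotation number. With convection data they obtained a five-step scaling function [4]. Their error bars are empirical, and they stop at the resolution of the data because deeper levels would reflect the spline.

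The rigorous theory concerns mainly two maps with the same critical exponent. For odd integer exponents their renormalizations converge exponentially [5, 7, 8], and renormalization of analytic maps is hyperbolic [6]. Gorbovickis and Yampolsky [9] extended this to exponents near odd integers, with an operator that depends analytically on the exponent. Guarino, Martens and de Melo [8] proved a Lipschitz estimate for one renormalization step at fixed rotation number, but iterating it gives a constant that grows with the level. Świątek's pure singularity property [10] shows that asymptotically only a neighborhood of the critical point matters. A reconstruction, however, has finite smoothness and errors on every scale, and its critical point and exponent are only estimates.

We will prove an estimate that allows all these errors and is uniform in the level. We then apply it to time series, and show that the resulting accuracy cannot be improved from the return map alone. The proof uses real variables and does not assume convergence of renormalization. It compares the cross-ratio measures of the two maps, which are the Liouville currents of Bonahon [11]. The passage from an energy bound to decay follows the usual proof of Saint-Venant's principle [12].

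We first fix the definitions. A circle map is an increasing homeomorphism of the line with $f(x+1)=f(x)+1$. Fix $M\ge3$ and $\beta>0$. The rotation number $\rho$ is irrational with continued fraction entries at most $M$; every golden mean tail qualifies for some $M$. Let $P_n/Q_n$ be its convergents, and let $\Delta^{(n)}_j$ be the interval between $f^j(0)$ and $f^{j+Q_n}(0)-P_n$. The scaling function at level $n$, and the error made by using a map $g$ in place of $f$, are
$$
\sigma^{(n)}_j=\frac{|\Delta^{(n+1)}_j|}{|\Delta^{(n)}_{j\bmod Q_n}|}\quad(0\le j<Q_{n+1}),\qquad
\mathcal E_n=\max_j\left|\log\frac{\sigma^{(n)}_j(g)}{\sigma^{(n)}_j(f)}\right| .
$$

Put $m=\lceil3\beta\rceil+4$. The class $\mathcal C=\mathcal C(\beta,M)$ consists of the circle maps that are $C^{m+1}$ off the integers and satisfy, for $0<|x|\le\frac12$,
$$
\log f'(x)=(\ell-1)\log|x|+q(x)+R(x),\qquad |x^jR^{(j)}(x)|\le M|x|^\beta\quad(0\le j\le m). \tag{1}
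$$
Here $1+1/M\le\ell\le M$, and $q$ is a polynomial of degree less than $\beta$ with coefficients bounded by $M$. The critical sine map satisfies (1) with $\ell=3$, for every $\beta$ and a suitable $M$. Constants $C,c>0$ depend only on $M$ and $\beta$, and $\asymp$ means comparable up to such constants.

The error of a reconstruction $g$ at scale $r\le\frac12$ is measured with $E=\log g'-\log f'$:
$$
\eta(r)=|E(r)-E(-r)|+\max_{x=\pm r}\big(|xE'(x)|+|x^2E''(x)|\big).
$$

**Theorem 1.** *Let $f\in\mathcal C$, and let $g$ be a circle map with the same rotation number $\rho$. Suppose that off the integers $g$ is $C^2$, $g'>0$, and $g''$ is locally Lipschitz. Suppose that $\eta\le M$ and that $g$ is conjugate to the rotation by an $M$-quasisymmetric map. There are $C,\gamma>0$, depending only on $M$ and $\beta$, such that for all $n\geq1$*
$$
\mathcal E_n\le C\,\sup_{0<r\le1/2}\ \min\Big(\frac r{d_n},\frac{d_n}r\Big)^{\gamma}\eta(r),\qquad d_n=|\Delta_0^{(n)}(g)| .
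$$

Suprema of $\eta$ are essential suprema. The map $g$ need not have a power law singularity, and may be a spline with positive derivative.

The hypotheses hold, with a larger $M$, for every $g\in\mathcal C$ with rotation number $\rho$. To see this we use the theorem of Herman and Świątek [13, 14]. For $x_1<x_2<x_3<x_4$ let
$$\mathrm{Cr}=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)}.$$
Suppose a map multiplies the product of $\mathrm{Cr}$ over any family of quadruples by at most $C^N$, whenever their spans cover each point of the circle at most $N$ times. The theorem says that the map is then quasisymmetrically conjugate to the rotation, with a constant depending only on $C$ and the bound on the entries of $\rho$.

A map in $\mathcal C$ satisfies this condition. Spans close to $0$ and on one side of it contribute at most $1$, because the Schwarzian is negative there. Spans at a definite distance from $\mathbb Z$ contribute at most $e^{C\cdot\text{length}}$. There are at most $CN$ other spans. Each contributes at most $C$, because on any interval $\sup f'$ is comparable to the mean of $f'$.

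To prove Theorem 1 we label both circles by the phase $\theta$ of the rotation. Let $\xi,\Xi$ be the conjugacies fixing $0$, so that $f\xi(\theta)=\xi(\theta+\rho)$ and $g\Xi(\theta)=\Xi(\theta+\rho)$. By quasisymmetry there is $\alpha\in(0,1]$ such that, for intervals $I\subset J$ of bounded length,
$$
c\,(|I|/|J|)^{1/\alpha}\le |\xi I|/|\xi J|\le C\,(|I|/|J|)^{\alpha},
$$
and likewise for $\Xi$. An interval has *order* $i$ if its length is $\asymp2^{-i}$. A point or interval has *depth* $k$ if its distance to $\mathbb Z$ is $\asymp2^{-k}$.

Put $\kappa(I)=\log(|\Xi I|/|\xi I|)$. For $n\ge0$, let $a_n$ be the supremum of $|\kappa(I)-\kappa(J)|$ over $I\subset J$ with both lengths in $[2^{-n-1},2^{1-n}]$. These numbers are bounded by $C$. Let $r_k=\min(\frac12,\Xi(2^{-k}))$, and let $\eta_k$ be the supremum of $\eta$ on $[r_{k+1},r_k]$. With $\beta_1=\min(\beta,1)$ and $\delta=\alpha\beta_1/20$, define
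$$
A_n=\sup_k2^{-\delta|n-k|}(a_k+\eta_k),\qquad H_n=\sup_k2^{-\delta|n-k|}\eta_k .
$$
Thus $H_k\le A_k\le2^{\delta|n-k|}A_n$.

If $I$ and $J$ have orders $i\ge k$ and are within $C2^{-k}$ of each other, a chain of intermediate intervals gives
$$
|\kappa(I)-\kappa(J)|\le C2^{\delta(i-k)}\min(A_k,A_i),\qquad |\kappa(J)|\le C2^{\delta k}A_k . \tag{2}
$$
In the same way, the values of $E\circ\Xi$ at points of depths $k\le i$ differ by at most $C2^{\delta(i-k)}H_k$.

Rescale $\xi J$ and $\Xi J$ affinely to $[0,1]$, and call the rescaled conjugacies $z$ and $Z$. For $I\subset J$, the difference $|ZI|-|zI|$ is at most $\max(|zI|,|ZI|)\,|\kappa(I)-\kappa(J)|$ in absolute value. Hence (2) gives
$$
\big||ZI|-|zI|\big|\le CA_k\,(|zI|+|ZI|)^{2/3}. \tag{3}
$$

All error terms below must be quadratic in the $A_k$, although $dz$ and $dZ$ need not be close as measures. The next lemma provides this. Let $z,Z$ map an interval continuously into a convex subset of $[0,1]^d$, with nondecreasing coordinates. Use the sum of all their coordinates as parameter, and suppose that $v=Z-z$ has $C^{2/3}$ norm at most $\epsilon$.

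A *difference* is a function $\hat\varphi(Z)-\varphi(z)$, and its *size* is $\|\hat\varphi-\varphi\|_{C^1}+\epsilon\|\varphi\|_{C^2}$. A difference of forms is $\hat\omega(Z)\,dZ-\omega(z)\,dz$, and its size is $\|\hat\omega-\omega\|_{C^0}+\epsilon\|\omega\|_{C^1}$.

**Lemma 1.** *The integral of a difference against a difference of forms is at most a constant times the product of their sizes. The same holds for double integrals against $\hat l(Z,Z')\,dZ\,dZ'-l(z,z')\,dz\,dz'$, over any set whose horizontal and vertical sections consist of boundedly many intervals.*

*Proof.* Write
$$\hat\varphi(Z)-\varphi(z)=(\hat\varphi-\varphi)(Z)+v\cdot\int_0^1\nabla\varphi(z+yv)\,dy.$$
This shows that the $C^{2/3}$ norm of a difference is bounded by a constant times its size. The form equals $(\hat\omega(Z)-\omega(z))\,dZ+\omega(z)\,dv$. The mass of the first term is bounded by a constant times the size of the form. For the second, use Young's inequality $|\int U\,dv|\le C\|U\|_{C^{2/3}}\|v\|_{C^{2/3}}$ [15].

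The double form equals $(\hat l(Z,Z')-l(z,z'))\,dZ\,dZ'+l\,dv\,dZ'+l\,dz\,dv'$. Apply the same argument with one variable fixed. ∎

We now introduce the quantity that controls the error. For an increasing map $\phi$ set
$$
b_\phi(x,y)=\log\frac{\phi(x)-\phi(y)}{x-y}-\frac{\log\phi'(x)+\log\phi'(y)}2,\qquad
l_\phi(x,y)=\frac{1+e^{-2b_\phi(x,y)}}{(x-y)^2}.
$$
Let $K(\theta,\theta')=\kappa([\theta,\theta'])$, and let a tilde denote translation of all arguments by $\rho$. Write $\partial,\partial'$ for the differentials in $\theta,\theta'$. With $G=\log g'\circ\Xi-\log f'\circ\xi$, define
$$
B=b_g(\Xi\theta,\Xi\theta')-b_f(\xi\theta,\xi\theta')=\tilde K-K-\tfrac12\big(G(\theta)+G(\theta')\big),
$$
$$
\nu=\partial\partial'(K+\tilde K)=l_g\,d\Xi\,d\Xi'-l_f\,d\xi\,d\xi',\qquad \mathcal I(Y)=\int_YB\,d\nu .
$$
Here $d\xi'$ stands for $d\xi(\theta')$, and $d\Xi'$ for $d\Xi(\theta')$. Let $\mathcal I_0$ be the same integral with $b_f,b_g$ replaced by $b_0$ and $l_f,l_g$ by $l_0$, the functions of the pure power $x|x|^{\ell-1}$.

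Put $s=\frac12\log|x|$, $s'=\frac12\log|y|$ and $t=s-s'$. Then $b_0=b_\pm(t)$ and $l_0\,dx\,dy=\lambda_\pm(t)\,ds\,ds'$, where $\pm$ is the sign of $xy$ and
$$
b_+=\log\frac{\sinh\ell t}{\ell\sinh t},\qquad b_-=\log\frac{\cosh\ell t}{\ell\cosh t},
$$
$$
\lambda_+=\frac1{\sinh^2t}+\frac{\ell^2}{\sinh^2\ell t},\qquad \lambda_-=\frac1{\cosh^2t}+\frac{\ell^2}{\cosh^2\ell t}.
$$
The function $b_f-b_0$ is symmetric and vanishes on the diagonal. So (1) gives, on compact subintervals of $(-1,1)$,
$$
b_f-b_0=\frac{(x-y)^2}{x^2+y^2}\,e(x,y), \tag{4}
$$
where $e$ and its first two derivatives in $s,s'$ are $O((|x|+|y|)^{\beta_1})$.

To estimate $\mathcal I$, cut $[-\frac34,\frac34]\setminus\{0\}$ at the points $\pm2^{-k}$. A product of two of these intervals that do not touch is a *far cell*. Its type is $(k,i)$, where $k\le i$ are the two depths.

Cut the remaining products, as in Whitney's decomposition, into squares with side comparable to their distance from the diagonal. These are the *near cells*. Such a cell has type $(k,i)$ if the hull $J$ of its two sides has depth $k$ and order $i$. Put
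$$\vartheta_J=\frac{|\xi J|}{\operatorname{dist}(\xi J,\mathbb Z)}+\frac{|\Xi J|}{\operatorname{dist}(\Xi J,\mathbb Z)}.$$
For any family of intervals of depth $k$ and order $i$ with bounded overlap,
$$
\sum\vartheta_J^2\le C\max\vartheta_J\le C2^{-\alpha(i-k)}. \tag{5}
$$

**Lemma 2.** *Let $Y$ lie in the cells of type $(k,i)$, and meet each of them in a set allowed by Lemma 1. Then*
$$
|\mathcal I(Y)|\le C2^{-\alpha(i-k)/2}A_k^2,\qquad
|\mathcal I(Y)-\mathcal I_0(Y)|\le C2^{-\alpha(i-k)/2}A_k\,(H_k+2^{-\delta k}A_k).
$$
*Moreover, if $J$ has depth $k$ and order $i\ge k-C$, then $B$ on $J\times J$ is a difference of size at most $C\vartheta_J^22^{\delta(i-k)}A_k$.*

*Proof.* Rescale $J$ for a near cell, and rescale the two sides separately for a far cell. By (3), Lemma 1 applies with $\epsilon=C2^{\delta(i-k)}A_k$. Split $B$ into three differences:
$$
\big[b_0(\Xi)-b_0(\xi)\big]+\big[(b_f-b_0)(\Xi)-(b_f-b_0)(\xi)\big]+(b_g-b_f)(\Xi).
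$$
Split $\nu$ in the same way. We claim that the three sizes are at most
$$
Cw\,\epsilon,\qquad Cw\,2^{-\delta k}\epsilon,\qquad Cw\,2^{\delta(i-k)}H_k .
$$
For $B$, the factor $w$ is $\vartheta_J^2$ on a near cell and $1+i-k$ on a far cell. For $\nu$, it is $1$ on a near cell and $2^{-\alpha(i-k)}$ on a far cell.

Consider the first two parts. The rescaled functions depend only on the consecutive gaps between $0$ and the endpoints of the rescaled intervals. Pass from the gaps of $\xi$ to those of $\Xi$ by interpolating their logarithms linearly. Comparisons between gaps that hold at both ends persist along this path. By (2), the logarithms of ratios of gaps move at speed $O(\epsilon)$, and the logarithm of the overall scale at speed $O(\epsilon+2^{\delta k}A_k)$.

The pure power terms depend only on the ratios. They and their derivatives are $O(w)$, because $b_+(t)=O(t^2)$ near $0$, while $b_\pm=O(|t|)$ and $\lambda_\pm=O(e^{-2|t|})$ at infinity. This gives the first size. By (4), the second part and its derivatives carry an additional factor $O(2^{-\alpha\beta_1k})$. This absorbs the motion of the scale and gives the second size.

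For the third part write
$$
b_g-b_f=\bar E-\frac{E(x)+E(y)}2,\qquad \bar E=\log\frac{\int_x^ye^Ef'}{\int_x^yf'} .
$$
On $\Xi J\times\Xi J$ this function is symmetric, vanishes on the diagonal, and has second derivatives $O(H_k/x^2)$. After rescaling, its $C^1$ norm is therefore $O(\vartheta_J^2H_k)$.

On a far cell, Jensen's inequality places $\bar E$ between the means of $E$ for the measures $f'dx$ and $g'dx$ on $[x,y]$. Both give relative mass $O(2^{-\alpha(j-k)})$ to depth $j$. Hence $\bar E$ is within $C2^{\delta(i-k)}H_k$ of both $E(x)$ and $E(y)$. Also, $x\,\partial_x\bar E$ is the difference of two bounded numbers whose ratio is $e^{E(x)-\bar E}$, and similarly for $y$. This proves the claim for $B$.

The claim for $\nu$ follows from $l_g-l_f=(e^{-2b_g}-e^{-2b_f})/(x-y)^2$, since both terms on the right are $O(w)$ after rescaling. Now apply Lemma 1 and sum over the cells, using (5). ∎

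The next lemma is where the equality of the rotation numbers is used. Let $\mathcal R_n$ be the set $\theta'>\theta+2^{-n}$, modulo simultaneous integer translation.

**Lemma 3.** *For $n\ge C$, $|\mathcal I(\mathcal R_n)|\le CA_n^2$.*

*Proof.* Put $\tau=2^{-n}$. For a function $F$ of two variables define
$$
p_F(\theta)=\tfrac12\big[F(\theta-\tau,\theta)+F(\theta,\theta+\tau)-F(\theta-\tau,\theta+\tau)\big],\qquad F^\circ=F-p_F(\theta)-p_F(\theta').
$$
If $F$ has the form $h(\theta)+h(\theta')$, then $F^\circ=0$. Hence $B^\circ=\tilde K^\circ-K^\circ$. Put $V=\tilde K^\circ+K^\circ$, so that $\nu=\partial\partial'V$.

Translation by $\rho$ preserves $\mathcal R_n$, so $\tilde K^\circ\partial\partial'\tilde K$ and $K^\circ\partial\partial'K$ have the same integral over it. Equivalently,
$$\int_{\mathcal R_n}\big(B^\circ\partial\partial'V+V\partial\partial'B^\circ\big)=0.$$
Apply Stokes' theorem to the form $V\partial B^\circ+B^\circ\partial'V$, and integrate the terms containing $p_B$ in their free variable. The result is
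$$
\mathcal I(\mathcal R_n)=\int_\Gamma\Big[\tfrac12\big(V\partial B^\circ+B^\circ\partial'V\big)+p_B(\theta')\,\partial'(K+\tilde K)-p_B(\theta)\,\partial(K+\tilde K)\Big], \tag{6}
$$
where $\Gamma$ is the closed curve $\theta'=\theta+\tau$.

There is no term from infinity. Indeed, on $\theta'=\theta+N$ with $N$ an integer, $K=\tilde K=0$, and the Stokes form equals $2\,d(p_{\tilde K}^2-p_K^2)+O(1/N)$. The use of Stokes' theorem is justified by approximating $\xi$ and $\Xi$ uniformly by smooth homeomorphisms. The function $p_B$ has at most a logarithmic singularity at the integers, which is integrable here.

Cut $\Gamma$ into pieces of length $\tau$. On each piece the points $\theta+j\tau$, $-1\le j\le2$, lie in an interval $J$ of order $n$. Use their rescaled positions in $J$, and those of their translates in $J+\rho$, as the coordinates of Lemma 1. Then $K^\circ$, $\tilde K^\circ$, and the partial differentials of $K,\tilde K,K^\circ,\tilde K^\circ$ are differences of size $O(A_n)$.

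Suppose $J$ has depth $k\le n$. By Lemma 2, $B^\circ$, $\partial B^\circ$ and $p_B$ have size $O(\vartheta_J^22^{2\delta(n-k)}A_n)$. By Lemma 1 and (5), all such pieces together contribute $O(A_n^2)$.

Boundedly many pieces remain, with $J$ within $\tau$ of $0$. On them the first two terms of (6) are $O(A_n^2)$, since $B^\circ=\tilde K^\circ-K^\circ$. For the last two terms, cut the range of the argument of $p_B$ into intervals $I$ of depth and order $i\ge n-C$.

On $I$, the function $G$ equals $\kappa(I+\rho)-\kappa(I)$ plus the difference of the logarithms of the derivatives of the rescaled maps $g$ and $f$. That difference has size $O(A_i)$, by the splitting used in Lemma 2. Also, $p_{\tilde K}-p_K$ equals $\frac12(\kappa(J+\rho)-\kappa(J))$ plus a difference of size $O(A_n)$. By (2), $p_B=p_{\tilde K}-p_K-\frac12G$ therefore has size $O(2^{\delta(i-n)}A_n)$.

The accompanying form involves only differentials of points in $I$ and $I+\rho$. Rescaling these two intervals shows that it has size $O(2^{-(\alpha-\delta)(i-n)}A_n)$. The sum over $i$ is $O(A_n^2)$. ∎

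Lemma 3 says that $\mathcal I$ reduces to boundary terms. We show next that near the critical point it has a definite sign. From now on
$$s=\tfrac12\log|\xi\theta|,\qquad S=\tfrac12\log|\Xi\theta|,\qquad u=S-s,$$
and primes denote values at $\theta'$. Put $t=s-s'$ and $T=S-S'$, so that $T-t=u-u'$. The measures $ds$ and $dS$ are taken positive. For $U_k=\{2^{-k-2}\le|\theta|\le2^{-k}\}$ define
$$
D_k=\iint_{U_k\times U_k}(u-u')^2\,ds\,ds' .
$$

**Lemma 4.** *For $C\le n\le N$,*
$$
\sum_{k=n}^ND_k\le C(A_n^2+A_N^2)+C\sum_{k=n}^NA_k\,(H_k+2^{-\delta k}A_k).
$$

*Proof.* Since $2u=\kappa([0,\theta])$, (2) gives $D_k\le CA_k^2$. We may therefore assume that $N-n$ is large. Let
$$U=\{\theta:\ \xi(2^{-N})\le|\xi\theta|\le\xi(2^{-n})\}.$$
Its two components $U^\pm$ have the same range of $s$. Let $\mathcal W$ be the set of pairs $\theta<\theta'$ in $U$.

The sets $\mathcal W$ and $\mathcal R_N\setminus\mathcal R_n$ differ only in cells of types $(k,i)$ for which $[k-C,i+C]$ contains $n$ or $N$. By Lemmas 2 and 3, $|\mathcal I_0(\mathcal W)|$ is bounded by the right side of the lemma. By symmetry, $-2\mathcal I_0(\mathcal W)=F+\hat F$, where
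$$
F=\iint_{U\times U}\big(b_\pm(T)-b_\pm(t)\big)\lambda_\pm(t)\,ds\,ds',\qquad
\hat F=\iint_{U\times U}\big(b_\pm(t)-b_\pm(T)\big)\lambda_\pm(T)\,dS\,dS' .
$$
It remains to prove $F+\hat F\ge c\sum D_k-C(A_n^2+A_N^2)$.

Write $b_\pm=\bar b\pm b^*$, where
$$
\bar b(t)=\int_1^\ell t\coth(2yt)\,dy-\log\ell,\qquad b^*(t)=\int_1^\ell\frac{t\,dy}{\sinh(2yt)} .
$$
The function $t\coth t$ has positive second derivative. Hence so do $\bar b$ and $b_+=\int_1^\ell t\coth(yt)\,dy-\log\ell$. The functions $t/\sinh t$ and $\cosh^{-2}t$ have positive Fourier transforms, so $b^*$ and $\lambda_-$ are positive definite. Finally, $\lambda_+>\lambda_-$.

Let $\chi=\operatorname{sgn}(\theta\theta')$. The integrand of $F$ equals
$$
\mathbf 1_{\chi=1}(\lambda_+-\lambda_-)(t)\,\big[b_+(T)-b_+(t)\big]+\lambda_-(t)\big[\bar b(T)-\bar b(t)\big]+\chi\,\lambda_-(t)\big[b^*(T)-b^*(t)\big]. \tag{7}
$$
For $\hat F$, exchange $t$ and $T$.

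Consider the third term of (7). A product of positive definite kernels is positive definite, so $\iint\chi\lambda_-(t)b^*(T)\,ds\,ds'\ge0$. On the other hand $\iint\chi\lambda_-(t)b^*(t)\,ds\,ds'=0$, because $U^\pm$ have the same range of $s$. In $\hat F$ the mixed integral is again nonnegative. The other integral is $O(A_n^2+A_N^2)$, because the ranges of $S$ on $U^\pm$ differ by intervals of total length $O(A_n+A_N)$.

By convexity, the first two terms of (7) are at least
$$\big(\mathbf 1_{\chi=1}\psi_1(t)+\psi_2(t)\big)(u-u'),\qquad \psi_1=(\lambda_+-\lambda_-)\frac{db_+}{dt},\quad\psi_2=\lambda_-\frac{d\bar b}{dt}.$$
On $U_k\times U_k$ both $t$ and $T$ are bounded, so the excess there is at least $c(u-u')^2$. This produces $c\sum D_k$, apart from boundedly many terms at the two ends, which are $O(A_n^2+A_N^2)$. We are left with the terms linear in $u-u'$.

The kernel $\psi_2$ is odd, bounded, and $O(e^{-2|t|})$. Equality of the two ranges of $s$ gives $\iint\chi\psi_2(t)(u-u')\,ds\,ds'=0$. The analogous integral with $T$ and $dS\,dS'$ vanishes if we restrict $U^\pm$ to their common range of $S$. This restriction removes a set of measure $O(A_n)$ at depth $n$, on which $\int|\psi_2(T)||u-u'|\,dS'=O(A_n)$ by (2), and a similar set at depth $N$.

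So, up to $O(A_n^2+A_N^2)$, the $\psi_2$ terms with $\chi=-1$ equal those with $\chi=1$. With $\psi=\psi_1+2\psi_2$, it remains to bound from below, for each component,
$$
\Lambda=\iint_{U^\pm\times U^\pm}(u-u')\big(\psi(t)\,ds\,ds'-\psi(T)\,dS\,dS'\big).
$$
The kernel $\psi$ is odd and positive for $t>0$. It is $O(1/t)$ near $0$ and $O(e^{-2t})$ at infinity. Hence $\Psi(t)=\int_t^\infty(y-t)\psi(y)\,dy$ is bounded and decreasing on $t\geq0$.

Let $t_1,t_2$ be the distances in $s$ from $\theta$ to the two ends of the component, and put $t_0=t_1+t_2$. Define $T_1,T_2,T_0$ likewise with $S$. Writing $u-u'$ as an integral of $du$ and using Fubini's theorem, we get
$$
\tfrac12\Lambda=\sum_{j=1,2}\int\big(\Psi(T_j)-\Psi(t_j)\big)\,d(T_j-t_j)-\big(\Psi(T_0)-\Psi(t_0)\big)(T_0-t_0).
$$
Each integral starts at the end where $t_j=0$. The last term, with its sign, is nonnegative. The $j$th integral equals
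$$
\int_{t_0}^{T_0}\big(\Psi(y)-\Psi(t_0)\big)\,dy-\int\Big[\Psi(T_j)-\Psi(t_j)-\frac{d\Psi}{dt}(t_j)\,(T_j-t_j)\Big]dt_j . \tag{8}
$$

Take the end at depth $n$. The bracket in (8) is at most $|T_j-t_j|\,\big|\int_{t_j}^{T_j}\psi\big|$. If $\theta$ is at distance $\asymp2^{-n-i}$ from this end, then $t_j,T_j\le C2^{-\alpha i}$, and $|\log(T_j/t_j)|\le C2^{\delta i}A_n$ by (2). If instead $\theta$ has depth $n+i$ with $i\ge1$, then $\psi\le C2^{-\alpha i}$ between $t_j$ and $T_j$, and $|T_j-t_j|\le C2^{\delta i}A_n$.

In both cases the bracket is $O(2^{-(\alpha-2\delta)i}A_n^2)$, on a set of bounded measure. The first term of (8) obeys the same bound with $i=N-n$. So (8) is $O(A_n^2)$. The same argument at the other end gives $O(A_N^2)$. ∎

The $D_k$ measure distortion only near the critical point. The dynamics carries this information around the circle.

**Lemma 5.** *Given $\epsilon>0$, there are $L$ and $C_\epsilon$ such that, for $n\ge L+2$,*
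$$
a_n\le\epsilon A_n+C_\epsilon\sum_{|k-n|\le L}D_k^{1/2}.
$$
*Also, $a_n\le\epsilon A_n+C_{\epsilon,n}H_n$ for every $n$.*

*Proof.* For the first statement it suffices to estimate $K(\theta_1,\theta_2)-K(\theta_1,\theta_3)$, where $\theta_2$ and $\theta_3$ lie on one side of $\theta_1$ at distances $\asymp2^{-n}$. Take a large $j$, and a point $\theta_4$ at distance $2^{j-n}$ from $\theta_1$. By (2),
$$|K(\theta_4,\theta_3)-K(\theta_4,\theta_2)|\le C2^{-(\alpha-2\delta)j}A_n.$$
We may thus estimate instead
$$
X=K(\theta_1,\theta_2)-K(\theta_1,\theta_3)+K(\theta_4,\theta_3)-K(\theta_4,\theta_2).
$$

Rotate the four points by $\rho$ until $\theta_1$ first comes within $2^{2j-n}$ of $\mathbb Z$. Since $\rho$ has bounded type, this takes $O(2^{n-2j})$ steps, and the earlier hulls of the four points are disjoint if $j$ is large. Each step changes $X$ by the same alternating sum of values of $B$, because the terms in $G$ cancel. By Lemma 2 and (5), the total change is $O(2^{-(\alpha-3\delta)j}A_n)$.

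Now all four points satisfy $|\theta|\le2^{2j+1-n}$. Take $L>2j+1$, and let $O_L$ be the oscillation of $u$ on $2^{-n-L}\le|\theta|\le2^{L-n}$. At each of the four points,
$$
\left|\frac{\Xi\theta}{\Xi(2^{-n})}-\frac{\xi\theta}{\xi(2^{-n})}\right|\le C_j\big(O_L+2^{-(\alpha-\delta)L}A_n\big).
$$
For $|\theta|<2^{-n-L}$ this follows from (2), since both ratios are then small. The pairs occurring in $X$ are separated by at least $c2^{-n}$, so $|X|$ obeys the same bound.

By (2), $|u-u'|\le CA_k(2^k|\theta-\theta'|)^{\alpha/2}$ on $U_k$. Averaging over short intervals shows that, for any $\epsilon'>0$, the oscillation of $u$ on $U_k$ is at most $\epsilon'A_k+C_{\epsilon'}D_k^{1/2}$. Consecutive sets $U_k$ overlap, so these estimates bound $O_L$. Choose $j$, then $L$, then $\epsilon'$.

For the second statement, $g-f$ vanishes somewhere, because the two maps have the same irrational rotation number. Since $f'$ and $g'$ both have integral $1$ over a period, Jensen's inequality gives $\int Ef'\le0\le\int Eg'$. Hence $|E\circ\Xi|\le C2^{\delta k}H_0$ at depth $k$, and
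$$\sup|g-f|\le\int|E|\,(f'+g')\le CH_0.$$
As $f$ is Lipschitz, $|\Xi-\xi|\le C^jH_0$ at the first $j$ points of the orbit of $0$. Between these points use (3) with $J=[0,1]$. This gives $\sup|\Xi-\xi|\le\epsilon'A_0+C_{\epsilon'}H_0$ for any $\epsilon'>0$. Finally, $a_n\le C_n\sup|\Xi-\xi|$. ∎

*Proof of Theorem 1.* Fix $n$. For $2^{-\delta}\le\mu<1$ put $w_k=\mu^{|k-n|}$ and $\mathcal A=\sum w_kA_k^2$, which is finite. The definition of $A_k$ gives
$$\mathcal A\le C\sum w_k(a_k^2+\eta_k^2),$$
with $C$ independent of $\mu$.

Take a large $k_0$. The sequence $w_k\min(1,(k-k_0)_+/k_0)$ is a superposition of indicator functions of finite intervals. The intervals with an endpoint at $k$ have total weight at most $C(1-\mu+1/k_0)w_k$. Adding up Lemma 4 gives
$$
\sum_{k\ge2k_0}w_kD_k\le C\big(1-\mu+1/k_0+2^{-\delta k_0}\big)\mathcal A+C\sum w_kA_kH_k .
$$
Use the first part of Lemma 5 for $k\ge2k_0+L$, and the second part for smaller $k$. Then
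$$
\mathcal A\le\Big[C\epsilon^2+C_\epsilon\big(1-\mu+1/k_0+2^{-\delta k_0}\big)\Big]\mathcal A+C_{\epsilon,k_0}\sum w_k\,(A_kH_k+H_k^2).
$$
Choose $\epsilon$, and then $k_0$ and $\mu$, so that the bracket is at most $\frac12$. By the Cauchy–Schwarz inequality,
$$A_n^2\le\mathcal A\le C\sum w_kH_k^2\le C\sum w_k\eta_k^2,$$
and therefore
$$
A_n\le C\sup_k\mu^{|k-n|/4}\eta_k .
$$

Now take $n'$ with $2^{n'}\asymp Q_n$. In the phase $\theta$, the two segments defining $\sigma_j^{(n)}$ have order $n'$ and lie within $C2^{-n'}$ of each other. By (2), $\mathcal E_n\le CA_{n'}$. Moreover $|\log(r/d_n)|\le C(1+|k-n'|)$ for $r\in[r_{k+1},r_k]$. The theorem follows. ∎

Theorem 1 makes the precaution of [3] quantitative. Suppose a spline satisfies its hypotheses and has $\eta(r)\le\eta_*$ for $r\ge r_*$. Then $\mathcal E_n\le C\eta_*+C(r_*/d_n)^\gamma$. Thus the length to compare with the resolution $r_*$ is the closest return $d_n$.

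If instead the reconstruction is taken from $\mathcal C$, the precaution can be dropped, even when its exponent $\ell_g$ is wrong. In that case
$$
c\,|\ell_g-\ell|\le\limsup_{n\to\infty}\mathcal E_n\le C\,|\ell_g-\ell| . \tag{9}
$$
The upper bound holds because $\eta(r)\to2|\ell_g-\ell|$ as $r\to0$. For the lower bound, (1) gives $\log\sigma_1^{(n)}=\ell\log\sigma_0^{(n)}+o(1)$ for $f$, and the same relation with $\ell_g$ for $g$. Hence
$$|\ell_g-\ell|\,|\log\sigma_0^{(n)}(f)|\le(1+\ell_g)\,\mathcal E_n+o(1).$$
Closest returns decrease exponentially, so $\limsup|\log\sigma_0^{(n)}(f)|\ge c$, and (9) follows.

Data do not give derivatives of the return map, nor its critical point or exponent. They give its values within some error, and this is enough.

**Theorem 2.** *Let $f\in\mathcal C$ have exponent $\ell$ and rotation number $\rho$. Let $g$ have rotation number $\rho$, and suppose that $x\mapsto g(x+x_0)-x_0$ belongs to $\mathcal C$ for some $x_0$. Compute the scaling function of $g$ from the orbit of $x_0$. If $\sup|g-f|\le\varepsilon$, then*
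$$
\sup_n\mathcal E_n\le C\varepsilon^{\beta/(\ell+\beta)} .
$$
*Conversely, if $f\in\mathcal C(\beta,M-1)$ and $\varepsilon$ is small, there is such a $g$ with $\limsup_n\mathcal E_n\ge c\,\varepsilon^{\beta/(\ell+\beta)}$.*

*Proof.* Put $r=\varepsilon^{1/(\ell+\beta)}$. We may assume that $r$ is small and $|x_0|\le\frac12$. By Theorem 1, it suffices to show that $\eta\le Cr^\beta$ for $E(x)=\log g'(x+x_0)-\log f'(x)$.

We first locate the critical point. Suppose $|x_0|\ge C_1r$, with $C_1$ large. On $|x|\le|x_0|/2$ the derivative of $g$ varies by a bounded factor. So its increment over $|x|\le|x_0|/C_1$ is at least $c/C_1$ times its increment over the larger interval. Comparing with the increments of $f$ gives $C_1^{-\ell}\ge c/C_1$, which fails for large $C_1$. Hence $|x_0|\le C_1r$ for a fixed $C_1$.

On $|y|\le2C_1$ consider the functions
$$
\Phi(y)=a+\int_{y_0}^y|w-y_0|^{\ell_*-1}e^{q_*(w-y_0)}\,dw ,
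$$
with $|y_0|<2C_1$, $\ell_*>1$ and $\deg q_*<\beta$. They depend on $(a,y_0,\ell_*,q_*)$ in a $C^1$ way in the uniform norm. The parametrization is injective, as one sees from $\log\Phi'$. It is also an immersion, because $\log|y-y_0|$, $1/(y-y_0)$ and the monomials are linearly independent. It is therefore bi-Lipschitz on compact sets.

Write $q_g,R_g$ for the terms of (1) for $g$. The function $r^{-\ell}(f(ry)-f(0))$ is within $Cr^\beta$ of the member with parameters $(0,0,\ell,q(r\,\cdot))$. Comparing total increments shows that $r^{\ell_g-\ell}\asymp1$. So $r^{-\ell}(g(ry)-f(0))$ is within $Cr^\beta$ of a member with
$$y_0=x_0/r,\qquad \ell_*=\ell_g,\qquad q_*=(\ell_g-\ell)\log r+q_g(r\,\cdot),$$
and these parameters lie in a compact set. The two rescaled functions differ by at most $r^\beta$. Hence
$$
|\ell_g-\ell|+|x_0|/r+\|q_*-q(r\,\cdot)\|\le Cr^\beta . \tag{10}
$$
Since
$$E(x)=(\ell_g-\ell)\log(|x|/r)+q_*(x/r)-q(x)+R_g(x)-R(x),$$
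this gives $\eta\le Cr^\beta$ on scales up to $r$.

For $|x|\ge r$ put $E_1(x)=\log g'(x+x_0)-\log f'(x+x_0)$. By (1) and (10),
$$|x^j(E-E_1)^{(j)}|\le Cr^\beta\quad(j\le2),\qquad |x^mE_1^{(m)}|\le C|x|^\beta.$$
Let $h=c(r/|x|)^{\ell/3}$. Near $x$, choose $m$ intervals of length $h|x|$ separated by gaps of the same length. On each of them the increments of $f(\cdot+x_0)$ and $g(\cdot+x_0)$ differ by at most $2\varepsilon$. By Cauchy's mean value theorem, each contains a point where $|E_1|\le C\varepsilon/(h|x|^\ell)$. Lagrange interpolation at these points gives, for $j\le2$,
$$
|x^jE_1^{(j)}(x)|\le C\Big(\frac{\varepsilon}{h^3|x|^\ell}+h^{m-2}|x|^\beta\Big)\le Cr^\beta ,
$$
because $(m-2)\ell/3\ge\beta$. This proves the upper bound.

For the converse, take a smooth $\zeta$ with $\zeta(y)=y$ for $y\le-1$ and $\zeta(y)=0$ for $y\ge0$. On $|x|\le\frac12$ let $g'$ be proportional to
$$f'(x)\exp\big(c_0r^\beta\zeta(\log(|x|/r))\big),$$
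normalized to have integral $1$. Then $\ell_g=\ell+c_0r^\beta$. The constant term of $q$ changes by $o(1)$. The remainder changes by $c_0r^\beta(\zeta(y)-y)$, with $y=\log(|x|/r)$. This vanishes for $|x|\le r/e$, and satisfies the bounds in (1) with constant $Cc_0$. So $g\in\mathcal C$ if $c_0$ is small.

Also $\int|g'-f'|\le Cc_0\varepsilon$. By continuity and monotonicity of the rotation number, the constant of integration can be chosen so that $g$ has rotation number $\rho$ and $\sup|g-f|\le Cc_0\varepsilon\le\varepsilon$. Now apply (9). ∎

The two maps in the converse cannot be told apart from a return map known within $\varepsilon$. No procedure based on that information alone can have a better rate.

We can now return to the experiment. Let $f_\Omega$ be a family of circle maps with $\partial_\Omega f\ge1/M$, and with $\partial_xf$, $\partial_\Omega f$ and $\partial_\Omega^2f$ bounded by $M$. Suppose $f=f_{\Omega_*}$ has rotation number $\rho$ and belongs to $\mathcal C$ after a shift of the origin.

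Two runs are made at unknown values $\Omega_1\le\Omega_*\le\Omega_2$. In each, positions are recorded with error at most $e_0$ and leave no gap longer than $h_0$. Joining the recorded pairs of consecutive positions by straight lines gives functions $F_i$ within $C(e_0+h_0)$ of $f_{\Omega_i}$. Put
$$
\varepsilon=C\big(e_0+h_0+(\Omega_2-\Omega_1)^2\big).
$$
Every convex combination of $F_1$ and $F_2$ is within $\varepsilon$ of the corresponding $f_\Omega$.

Choose as reconstruction any $g$ that belongs to $\mathcal C$ after a shift, has rotation number $\rho$, and lies within $\varepsilon$ of one such combination. There is at least one, namely $f$. Then $g$ is within $2\varepsilon$ of some $f_\Omega$. Since $g-f$ vanishes somewhere, $|\Omega-\Omega_*|\le2M\varepsilon$, and so $\sup|g-f|\le C\varepsilon$. Theorem 2 gives
$$
\sup_n\mathcal E_n\le C\big(e_0+h_0+(\Omega_2-\Omega_1)^2\big)^{\beta/(\ell+\beta)} .
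$$
For a smooth map such as the sine map, $\beta$ can be taken as large as we like, so the exponent is arbitrarily close to $1$.

We conclude that retuning removes the phase shift at every level. Two finite, noisy, detuned records determine the whole scaling function with one error bound, without advance knowledge of the critical point or its exponent. The result assumes a one-dimensional return map and a rotation number of bounded type. We have not computed $C$ or $\gamma$, and have not tested the fit on data.

**References**

1. M. J. Feigenbaum, Some characterizations of strange sets, *J. Stat. Phys.* 46 (1987).
2. M. J. Feigenbaum, The transition to aperiodic behavior in turbulent systems, *Commun. Math. Phys.* 77 (1980).
3. R. Mainieri and R. E. Ecke, Phase shift in experimental trajectory scaling functions, arXiv:chao-dyn/9303011.
4. R. Mainieri and R. E. Ecke, Dynamic scaling function at the quasiperiodic transition to chaos, arXiv:chao-dyn/9407011.
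5. E. de Faria and W. de Melo, Rigidity of critical circle mappings I, *J. Eur. Math. Soc.* 1 (1999); II, *J. Amer. Math. Soc.* 13 (2000).
6. M. Yampolsky, Hyperbolicity of renormalization of critical circle maps, *Publ. Math. IHÉS* 96 (2002).
7. P. Guarino and W. de Melo, Rigidity of smooth critical circle maps, *J. Eur. Math. Soc.* 19 (2017).
8. P. Guarino, M. Martens and W. de Melo, Rigidity of critical circle maps, arXiv:1511.02792.
9. I. Gorbovickis and M. Yampolsky, Rigidity, universality, and hyperbolicity of renormalization for critical circle maps with non-integer exponents, arXiv:1505.00686.
10. G. Świątek, One-dimensional maps and Poincaré metric, arXiv:math/9201274.
11. F. Bonahon, The geometry of Teichmüller space via geodesic currents, *Invent. Math.* 92 (1988).
12. R. A. Toupin, Saint-Venant's principle, *Arch. Rational Mech. Anal.* 18 (1965).
13. M. R. Herman, Quasisymmetric conjugacy of analytic circle homeomorphisms to rotations, and Uniformity of the Świątek distortion for compact families of Blaschke products, manuscripts (1987, 1988), translated by A. Chéritat.
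14. G. Świątek, On critical circle homeomorphisms, *Bol. Soc. Brasil. Mat.* 29 (1998).
15. L. C. Young, An inequality of the Hölder type, connected with Stieltjes integration, *Acta Math.* 67 (1936).
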